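# The black-hole continuum in the spectrum of the $D_2^{(2)}$ spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $D_2^{(2)}$ chain, equivalently the $\mathbb Z_2$-staggered six-vertex model, has long been predicted to have a continuum of critical exponents, governed by the reflection amplitude of the $SL(2,\mathbb R)/U(1)$ black hole. We construct this continuum rigorously for every anisotropy $0<\gamma<\pi/2$, for the closed chain and for the quantum-group-invariant open chain. For the primary states with real Bethe roots we prove the conjectured quantization condition, the finite-size energies, and the convergence of the roots to the spectrum of an ODE, all with power-law errors. As a by-product we prove the $c=1$ finite-size formula for the zero-field XXZ ground state for all $|\Delta|<1$.

## 1. Background and results

The $D_2^{(2)}$ transfer matrix factorizes into two staggered six-vertex transfer matrices [1, 2]. The main motivation for solving it, stated also in [1], is its conjectured non-compact continuum limit.

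A continuous spectrum was predicted in [3]. Ikhlef, Jacobsen and Saleur [4] conjectured that its density is that of the black hole; see also [5]. Bazhanov, Kotousov, Koval and Lukyanov [6, 7] formulated the precise quantization condition and found the ODE that describes the scaling limit. The open-chain predictions are in [8, 9]. These works rely on numerics and unproved assumptions about the Bethe roots. To my knowledge, even the existence of the continuum had not been proved.

The closest rigorous results concern the homogeneous model.

- Kozlowski [10] obtained all-order finite-size expansions for the critical XXZ chain at nonzero magnetization density.
- At zero density, Duminil-Copin, Kozlowski, Krachun, Manolescu and Tikhonovskaia [11] control sums over Bethe roots up to $O(1)$. The conformal term has order $1/L$.
- The recent scaling-limit theorems [12] concern the six-vertex model with positive weights.
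- The rigorous ODE/IM results [13] concern continuum Bethe equations, not the limit from the lattice.

### Notation

Fix $n>0$ and put
$$\gamma=\frac{\pi}{n+2},\quad q=e^{i\gamma},\quad g=\frac{2}{n+2},\quad \rho=\frac{n+2}{n},\quad \kappa=\frac1\pi\int_0^1\sqrt{1-x^n}\,dx,\quad \Lambda_L=\Big(\frac L{\pi\kappa}\Big)^{1/\rho},$$
$$f(t)=\tfrac1\pi\arg(1+q^2e^{2t}),\qquad z(t)=\tfrac1\pi\arctan e^{\rho t},\qquad e_\infty=-8\pi\int_{\mathbb R} f'z'.$$
For $p,\bar p>-\frac12$, let $\vartheta_p(s)=\arg\Gamma(\frac12+p+is)$ be continuous with $\vartheta_p(0)=0$, and set
$$\mathfrak m_L(s)=\frac2\pi\Big[2\rho s\log(2\Lambda_L)-\vartheta_p(s)-\vartheta_{\bar p}(s)\Big].$$

The ODE of [6, 7], after rescaling, is
$$\psi''=\Big(x^n-\lambda^2+\frac{2s\lambda}{x}+\frac{p^2-\frac14}{x^2}\Big)\psi,\qquad x>0.\tag{1}$$
Its regular solution is $\psi=x^{1/2+p}\phi$, where $\phi(0)=1$ and $\phi'$ is bounded near $0$. We call $\lambda$ an eigenvalue if this solution decays at infinity. We will see that for real $s$ the eigenvalues form a positive and a negative sequence $\lambda_j^\pm(p,s)$, $j\ge1$, ordered by modulus.

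### The closed chain

On $(\mathbb C^2)^{\otimes 2L}$, with $\sigma^\pm_{j+2L}=e^{\pm2\pi i\mathtt k}\sigma^\pm_j$, the Hamiltonian is [6]
$$\mathbb H=\frac1{\sin2\gamma}\sum_{j=1}^{2L}\Big[2\sin^2\!\gamma\,\sigma^z_j\sigma^z_{j+1}-\vec\sigma_j\cdot\vec\sigma_{j+2}+i(-1)^j\sin\gamma\,(\sigma^x_j\sigma^y_{j+1}-\sigma^y_j\sigma^x_{j+1})(\sigma^z_{j-1}-\sigma^z_{j+2})+\cos2\gamma\Big].$$
In the sector $S^z=S\ge0$ put
$$p=\tfrac12\big(S+(n+2)\mathtt k\big),\qquad \bar p=\tfrac12\big(S-(n+2)\mathtt k\big).$$
The Bethe equations are
$$\Big(\frac{1+q^2\zeta_j^2}{1+q^{-2}\zeta_j^2}\Big)^L=-q^{4p}\prod_{l=1}^{L-S}\frac{\zeta_l-q^2\zeta_j}{\zeta_l-q^{-2}\zeta_j}.\tag{2}$$
On the Bethe vector, $\mathbb H$ and the quasi-shift operator of [4] have the eigenvalues
$$E=-\sum_j\frac{8\sin2\gamma}{\zeta_j^2+\zeta_j^{-2}+2\cos2\gamma},\qquad \mathfrak b=\prod_j\frac{\zeta_j+\zeta_j^{-1}-2\sin\gamma}{\zeta_j+\zeta_j^{-1}+2\sin\gamma}.\tag{3}$$

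**Theorem 1.** Fix $n>0$, $s_0>0$, an integer $S\ge0$ and a real $\mathtt k$ with $p,\bar p>-\frac12$. There is $\epsilon>0$ such that the following holds for all large $L$, uniformly in $m$.

Let $m\equiv L-S\pmod 2$, and let $s\in[-s_0,s_0]$ satisfy $\mathfrak m_L(s)=m$. Then (2) has a real solution with $M_\pm=(L-S\mp m)/2$ roots $\zeta^\pm_j$ of sign $\pm$, ordered by modulus. Its Bethe vector is nonzero, and
$$E=Le_\infty+\frac{4\pi\rho}{L}\Big(-\frac16+\frac{p^2+\bar p^2}{n+2}+\frac{2s^2}{n}+O(L^{-\epsilon})\Big),\qquad \frac n{4\pi}\log\mathfrak b=s+O(L^{-\epsilon}).$$
For $j\le\sqrt L$,
$$\Lambda_L\zeta_j^\pm=\lambda^\pm_j(p,s)\big(1+O(L^{-\epsilon}/j)\big),\qquad \Lambda_L/\zeta^\pm_{M_\pm+1-j}=\lambda_j^\pm(\bar p,s)\big(1+O(L^{-\epsilon}/j)\big).$$

For the periodic chain, $\mathtt k=0$, the hypothesis holds in every sector.

### The open chain

The open $D_2^{(2)}$ chain of [8] is the $U_q(\mathfrak{sl}_2)$-invariant staggered chain. For total spin $S$ its energy is given by (3), and its Bethe equations are [9]
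$$\Big(\frac{1+q^2\zeta_j^2}{1+q^{-2}\zeta_j^2}\Big)^{2L}=q^{4+4S}\prod_{l\ne j}^{L-S}\frac{(\zeta_l-q^2\zeta_j)(1-q^2\zeta_j\zeta_l)}{(\zeta_l-q^{-2}\zeta_j)(1-q^{-2}\zeta_j\zeta_l)}.\tag{4}$$

**Theorem 2.** Fix $n,s_0>0$ and an integer $S>n/2$, and put $p=\bar p=S-\frac{n+1}2$. Let $L$ be large, $m\equiv L-S\pmod2$, and $\mathfrak m_{2L}(s)=2m$ with $|s|\le s_0$. Then the open chain has an eigenvalue
$$E=Le_\infty+e_\partial+\frac{2\pi\rho}{L}\Big(-\frac1{12}+\frac{p^2}{n+2}+\frac{s^2}{n}+O(L^{-\epsilon})\Big),$$
where $\epsilon>0$ and $e_\partial$ depends only on $n$.

**Corollary (the continuum).** In Theorem 1 the admissible values of $s$ have density
$$\tfrac12\mathfrak m_L'(s)=\frac{2\rho}\pi\log(2\Lambda_L)-\frac1\pi\operatorname{Re}\Big[\frac{\Gamma'}{\Gamma}(\tfrac12+p+is)+\frac{\Gamma'}{\Gamma}(\tfrac12+\bar p+is)\Big].$$
Hence every point of $[-\frac16+\frac{p^2+\bar p^2}{n+2},\infty)$ lies within $O(1/\log L)$ of the spectrum of $\frac L{4\pi\rho}(\mathbb H-Le_\infty)$. The analogous statement holds for the open chain.

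**Theorem 3.** Fix $g\in(0,1)$ and $S_z\ge0$, and let $L\to\infty$ with $L/2-S_z\in\mathbb Z$. In the sector $S^z=S_z$, the lowest eigenvalue of the periodic chain
$$-\frac1{2\sin\pi g}\sum_{j=1}^L\big[\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}+\cos(\pi g)(\sigma^z_j\sigma^z_{j+1}-1)\big]$$
is, for some $\epsilon>0$,
$$\frac{Le_\infty}4+\frac{2\pi\rho}L\Big(-\frac1{12}+\frac{gS_z^2}2+O(L^{-\epsilon})\Big).$$

**Scope.** Theorems 1 and 2 construct eigenvalues. They do not classify the spectrum of these non-Hermitian operators or exclude eigenvalues of smaller real part. Descendants, discrete states and the generic non-diagonal boundaries of [1] are not treated.

**Method.** We glue two exact ODE spectra to a bulk distribution of roots. The linearized Bethe equations are nearly singular, which is the origin of the continuum. After a sign change they obey a maximum principle, and the $s$-derivative of the ODE spectrum supplies the required barrier at the edges. Order preservation was used for a related quantization problem by Avila [14].

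## 2. Counting functions

We use functions $h=(h_+,h_-)$, whose components are indexed by $\sigma=\pm$. A scalar stands for a pair with equal components. Put
$$k_\pm(t)=\frac{\sin2\gamma}{2\pi(\cosh t\mp\cos2\gamma)},\qquad (Kh)_\sigma=k_+*h_\sigma-k_-*h_{-\sigma}.$$
The Fourier transforms are
$$\hat k_+=\frac{\sinh(\pi-2\gamma)\omega}{\sinh\pi\omega},\quad \hat k_-=\frac{\sinh2\gamma\omega}{\sinh\pi\omega},\quad 1-\hat k_++\hat k_-=\frac{2\sinh\gamma\omega\,\cosh(\frac\pi2-\gamma)\omega}{\sinh\frac{\pi\omega}2}.\tag{5}$$
Thus $\Pi=k_++k_-$ is an even probability density, with variance $\pi^2g(1-g)$. Using $f'(t)=2k_-(2t)$, we obtain
$$(1-K)z=f,\qquad (1-K)1=2g,\qquad (1-K)(\sigma x)=0\ \text{ for affine }x(t).\tag{6}$$

Let $\|h\|_*$ be the supremum of $|\int_Ih|$ over intervals of length at most 1. Integration by parts gives two facts.

- **(F1)** $\|Kh\|_{C^2(\mathbb R)}\le C\|h\|_*$.
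- **(F2)** Let $h$ be bounded, 1-periodic and of mean zero. If $V'\ge A>0$ and $|V''|\le CV'$ on such an interval $I$, then $|\int_Ih(V)|\le C'/A$.

We apply (F2) to $\operatorname{saw}(x)=\lfloor x+\frac12\rfloor-x$ and to $\operatorname{saw}^2-\frac1{12}$.

To treat both chains together, fix a smooth $z_\partial$ such that $z_\partial(-\infty)=0$, $z_\partial'$ is even, and $z_\partial',z_\partial''$ decay exponentially. Put $y=Lz+z_\partial$ and $\ell=\log\Lambda_L$. For a real configuration $(t_j^\sigma)_{1\le j\le M_\sigma}$ define
$$N_\sigma(t)=\#\{j:t_j^\sigma\le t\},\qquad Z=y-gp+K(N-y).$$
We abbreviate $a=(\sigma,j)$ and $k_{ab}=k_{\sigma_a\sigma_b}$.

**Proposition 4.** Let $p,\bar p>-\frac12$ and $|s|\le s_0$. Suppose the integers $M_\pm$ satisfy
$$M_++M_-=2y(\infty)-p-\bar p,\qquad M_--M_+=\mathfrak m_L(s).\tag{7}$$
For large $L$, the equations
$$Z_\sigma(t_j^\sigma)=j-\tfrac12\tag{8}$$
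have a strictly ordered solution with nonsingular Jacobian. The numbers $\zeta_j^\sigma=\sigma e^{t_j^\sigma}$ satisfy the estimates for the roots and for $\mathfrak b$ in Theorem 1, and
$$-4\pi\sum_af'(t_a)=-8\pi\int f'y'+\frac{4\pi\rho}L\Big(-\frac16+\frac g2(p^2+\bar p^2)+\frac{2s^2}n+O(L^{-\epsilon})\Big).\tag{9}$$
If $p=\bar p$, the solution is invariant under $t\mapsto-t$. If $s=0$, it is invariant under $\sigma\mapsto-\sigma$. For $s=0$ and $z_\partial=0$, it can be chosen continuous in $n$ on any fixed compact interval, with uniform estimates.

## 3. The exact edge solution

Put
$$\beta=\frac{\rho s}\pi,\qquad \alpha_p=\beta\log2-\frac{\vartheta_p(s)}\pi,\qquad \mathsf B_\sigma(t)=\kappa e^{\rho t}-\frac p2-\sigma(\beta t+\alpha_p).$$

**Proposition 5.** For $n>0$, $p>-\frac12$ and real $s$, the eigenvalues of (1) are $\sigma e^{\theta_j^\sigma}$, with $\theta^\sigma_1<\theta_2^\sigma<\cdots$ real. Define
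$$\mathsf N_\sigma(t)=\#\{j:\theta^\sigma_j\le t\},\quad \mathsf Y=\mathsf N-\mathsf B,\quad \mathsf R=K\mathsf Y,\quad \mathsf Z=\mathsf B+\mathsf R.$$
The following hold locally uniformly in $(n,p,s)$.

1. $\mathsf Z_\sigma(\theta_j^\sigma)=j-\frac12$.
2. For $t\ge0$, $\mathsf Y$ is bounded, and $\mathsf R,\mathsf R',\mathsf R''$ and $\int_I\mathsf Y$, for intervals $I\subset[t,t+1]$, are $O(e^{-t})$. For $t\le0$, $\mathsf Z$ is bounded.
3. The numbers $w_j^\sigma=\sigma\,\partial_s\theta_j^\sigma$ are positive, $jw_j^\sigma\to\infty$, and
$$\mathsf Z'_{\sigma_a}(\theta_a)w_a\ge\sum_bk_{ab}(\theta_a-\theta_b)w_b.\tag{10}$$

Each $\theta_a$ and $w_a$ is continuous in the parameters.

**Proof.**

*Step 1: the determinant.* The regular solution satisfies
$$\phi(x)=1+\int_0^xv^{-1-2p}\int_0^vu^{1+2p}\big(u^n-\lambda^2+2s\lambda/u\big)\phi(u)\,du\,dv.$$
By iteration, $\phi$ is entire in $(x^{n+2},\lambda x,s)$.

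Let $P=\sqrt{x^n-\lambda^2}$. Let $\mathcal A(x,\lambda)$ be the termwise antiderivative of its binomial expansion at $x=\infty$. A logarithm occurs in $\mathcal A$ only if $\rho\in2\mathbb N$.

We apply the Liouville–Green theorem with error bounds [15, Ch. 6]. For $|x|\ge x_0=C(1+|\lambda|)^{2/n}$, its error-control integrand is $O((1+|\lambda|)|x|^{-1-n/2})$, which has bounded integral. So there is a unique solution $\chi$, entire in $(\lambda,s)$, with
$$\chi\sim x^{-n/4}e^{-\mathcal A}\qquad(x\to\infty,\ |\arg x|\le2\gamma).$$
The eigenvalues are the zeros of $D(\lambda)=\chi\psi'-\chi'\psi$. Evaluating at $x_0$, with the error bound for $\chi$ and the iteration series for $\phi$, shows that $D$ has finite order.

For $\operatorname{Im}\lambda>0$ take $\operatorname{Re}P>0$, and extend by continuity to real $\lambda$. Define
$$F(\lambda)=\lim_{x\to+\infty}P^{1/2}e^{-\int_0^xP}\psi,\qquad G(\lambda)=\int_0^xP-\mathcal A(x,\lambda)\quad(x\ge x_0).$$
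Then $D=2Fe^G$. The function $G$ is polynomially bounded, and
$$\operatorname{Im}G(\sigma e^t)=-\sigma\pi\kappa e^{\rho t}.\tag{11}$$
The limit defining $F$ is locally uniform, so $F$ is continuous in all parameters, including $n$. On a fixed $\lambda$-disc, replacing $\int_0^x$ by $\int_{x_1}^x$ with $x_1$ large and fixed gives a holomorphic function with the same zeros as $D$. This function is also continuous in $(n,p,s)$.

*Step 2: reality and monotonicity.* At an eigenvalue put
$$I_0=\int|\psi|^2,\qquad I_1=\int|\psi|^2/x,\qquad I_2=\int(|\phi'|^2+x^n|\phi|^2)x^{1+2p}.$$
These are finite and positive because $p>-\frac12$. Integration by parts gives $\lambda^2I_0-2s\lambda I_1-I_2=0$. Hence $\lambda$ is real and nonzero.

Write $\chi=c\psi$. The Lagrange identity gives
$$\partial_\lambda D=c(2sI_1-2\lambda I_0)=-c(\lambda^2I_0+I_2)/\lambda,\qquad \partial_sD=2c\lambda I_1.$$
So the zeros are simple and
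$$\partial_s\lambda=\frac{2\lambda^2I_1}{\lambda^2I_0+I_2}>0.$$
This proves $w_a>0$. By Hurwitz's theorem the zeros move continuously with the parameters.

*Step 3: asymptotics.* Write $\lambda=i\mu$. We claim that
$$F=\frac{\Gamma(1+2p)}{\sqrt2\,\Gamma(\frac12+p+is)}(2\mu)^{-p+i\rho s}\big(1+O(1/\mu)\big),\tag{12}$$
uniformly in closed subsectors of $\operatorname{Re}\mu>0$, and for $s$ in a complex neighbourhood of a compact real set.

First consider $x\le1$. Without the term $x^n$, (1) is Whittaker's equation in $\xi=2\mu x$. It has solutions $M=M_{-is,p}$ and $W=W_{-is,p}$, whose Wronskian in $x$ has modulus $\asymp|\mu|$. Let $\mathfrak a(\xi)$ equal $|\xi|^{1/2+p}$ for $|\xi|\le1$, and $|e^{\xi/2}\xi^{is}|$ otherwise.

The standard expansions at $0$ and $\infty$ give $|M|\le C\mathfrak a$ and, since $p>-\frac12$, $|W|\mathfrak a\le C$. Along each ray $\mathfrak a$ is increasing up to a constant factor. The variation-of-constants kernel for the perturbation $x^n$ is therefore $O(1/\mu)$ in the norm weighted by $\mathfrak a$. It follows that
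$$\psi(1)=\frac{\Gamma(1+2p)}{\Gamma(\frac12+p+is)}(2\mu)^{-\frac12-p+is}e^\mu\big(1+O(1/\mu)\big),\qquad \psi'(1)=\mu\psi(1)\big(1+O(1/\mu)\big).$$

For $x\ge1$ we have $|P|^2\asymp x^n+|\mu|^2$ and $\operatorname{Re}P\ge c|P|$. Put
$$U=\frac{2is\mu}x+\frac{p^2-\frac14}{x^2},\qquad v_\pm=\tfrac12\big(P^{1/2}\psi\pm P^{-1/2}\psi'\big).$$
Then
$$v_\pm'=\pm\Big(P+\frac U{2P}\Big)v_\pm+\frac{P'\pm U}{2P}\,v_\mp.$$
The ratio $r=v_-/v_+$ satisfies $r'=-2Pr+O(x^{-1})(1+|r|)^2$ and $r(1)=O(1/\mu)$. For large $C$ and $|\mu|$, the function $C/(x|P|)$ is a barrier for $|r|$. Hence
$$\frac{v_+'}{v_+}=P+\frac{is\mu}{xP}+O\Big(\frac1{x^2|\mu|}\Big).$$
Integrate this using $\int_0^1P=\mu+O(1/\mu)$ and $\mu\int_1^\infty\frac{dx}{xP}=\frac2n\operatorname{arsinh}\mu$. This proves (12).

The function $F$ has no zeros in the upper half-plane, and $F(0)>0$. Fix $\arg F(0)=0$. The logarithm of (12) then holds with no additional multiple of $2\pi i$. This is true for $s=0$, where $F>0$ on the imaginary axis, and follows for all $s$ by continuity.

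For the moment, define $\mathsf Z$ by
$$\mathsf Z_\sigma(t)=\kappa e^{\rho t}-gp-\frac\sigma\pi\arg F(\sigma q^{2\sigma}e^t).$$
It is bounded for $t\le0$. By (12) and Cauchy's estimates, $\mathsf Z-\mathsf B$ and its derivatives in $t$ and $s$ are $O(e^{-t})$ for $t\ge0$.

*Step 4: quantization.* We use the rotation argument of the ODE/IM correspondence [16]. Suppose first that $\rho\notin2\mathbb N$.

The functions $\chi_\pm=\chi(q^{\mp2}x,q^{\pm2}\lambda)$ solve (1). On the positive axis they behave as $q^{\pm n/2}x^{-n/4}e^{\mathcal A}$. So $q^{-n/2}\chi_+-q^{n/2}\chi_-$ is a multiple of $\chi$. By Step 1, the Wronskian of $\chi_\pm$ with $\psi$ is $q^{\pm(2p-1)}D(q^{\pm2}\lambda)$. Since $q^{1+n/2}=i$, every eigenvalue satisfies
$$\operatorname{Re}\big[q^{2p}D(q^2\lambda)\big]=0.$$

By scaling, $G$ is a real multiple of $\mu^\rho$. Since $2\gamma\rho=\pi\rho-\pi$, this gives $\operatorname{Im}G(q^2e^t)=\operatorname{Im}G(e^t)$. By (11), the argument of $q^{2p}D(q^2e^t)$ is therefore $-\pi\mathsf Z_+(t)$. Together with the symmetry $(\lambda,s)\mapsto(-\lambda,-s)$, this shows that $\mathsf Z_\sigma(\theta_j^\sigma)\in\mathbb Z+\frac12$. Continuity removes the restriction on $\rho$.

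Fix $j$ and $\sigma$. Consider the set of parameters for which $\theta^\sigma_j$ exists and $\mathsf Z_\sigma(\theta_j^\sigma)=j-\frac12$.

- It is open, by continuity and half-integrality.
- It is closed. Indeed $\mathsf Z\to\infty$ locally uniformly as $t\to\infty$, so the eigenvalue cannot escape to infinity, and $0$ is never an eigenvalue.
- It contains $n=2$, $s=0$. There $\mathsf Z=e^{2t}/4-p/2$, and the radial oscillator has $\lambda_j^2=4j-2+2p$.

The parameter space is connected, so part 1 follows. For large $t$, $\mathsf Z$ is increasing, and hence $\mathsf N=\mathsf Z+\operatorname{saw}(\mathsf Z)$. Since $\rho>1$, (F2) gives the estimates on $\mathsf Y$.

*Step 5: the integral equation.* The function $v=-\frac1\pi\arg F$ is harmonic in the upper half-plane. By (11), its boundary values are
$$v(\sigma e^t)=\sigma\big(\mathsf N_\sigma(t)-\kappa e^{\rho t}\big).$$
These are $O(\log(2+|\lambda|))$. The Hadamard product of $D$ shows that $v$ is polynomially bounded.

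By reflection, $v$ minus its Poisson integral is a harmonic polynomial vanishing on $\mathbb R$. By (12), this polynomial is $O(\log|\lambda|)$ on every interior ray, so it is zero. In logarithmic coordinates, the Poisson kernels of the two half-axes seen from $q^2e^t$ are $k_\pm$. Thus
$$\mathsf Z=\kappa e^{\rho t}-gp+K(\mathsf N-\kappa e^{\rho t})=\mathsf B+K\mathsf Y,\tag{13}$$
where we used (6). The two definitions of $\mathsf Z$ agree, and part 2 follows.

*Step 6: the barrier.* Differentiating part 1 gives
$$\mathsf Z_\sigma'(\theta_a)w_a=-\sigma(\partial_s\mathsf Z_\sigma)(\theta_a)=\rho\theta_a/\pi+O(1).$$
As $\mathsf Z'_\sigma(\theta_j^\sigma)\sim\rho j$, we get $jw^\sigma_j\to\infty$. For $s'>s$, (13) and Step 2 give
$$-\sigma\big[\mathsf Z_\sigma(t;s')-\mathsf Z_\sigma(t;s)\big]=\sum_b\Big|\int_{\theta_b(s)}^{\theta_b(s')}k_{\sigma\sigma_b}(t-t')\,dt'\Big|.$$
Divide by $s'-s$ and apply Fatou's lemma to obtain (10). ∎

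## 4. Construction of the lattice solution

Bars denote the objects of Proposition 5 with $p$ replaced by $\bar p$. Put
$$B_\sigma=y-\tfrac p2-\sigma\big(\beta(t+\ell)+\alpha_p\big),\qquad Y=N-B.$$
By (6), $Z=B+KY$. Conditions (7) say precisely that $M_\sigma-B_\sigma(-t)$ equals $B_\sigma(t)$ with $p$ replaced by $\bar p$. So reflection interchanges the two edges, and it suffices to give edge estimates on the left.

Write $d(t)=\ell-|t|$ and $\nu(t)=Lz'(t)\asymp e^{\rho d(t)}$. In this section $\epsilon>0$ is small and fixed. All constants are locally uniform in the parameters.

### 4.1 An approximate solution

Let $j_*=\lfloor\sqrt L\rfloor$, so that $\theta^\sigma_{j_*}=\ell/2+O(1)$. For $j\le j_*$ define the *left* and *right* points
$$\tau_j^\sigma=\theta_j^\sigma-\ell,\qquad \tau^\sigma_{M_\sigma+1-j}=\ell-\bar\theta_j^\sigma.$$
For $t\le-\ell/2+O(1)$,
$$B(t)-\mathsf B(\ell+t)=O(Le^{3\rho t})+z_\partial(t)=O(L^{-\epsilon}).$$
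In particular $B_\sigma(\tau^\sigma_{j_*})=j_*-\frac12+O(L^{-\epsilon})$. Between the two edge regions, $B'\ge c\sqrt L$ and $|B''|\le CB'$. Define the remaining points there by $B_\sigma(\tau_j^\sigma)=j-\frac12$.

All points lie in $|t|<\ell+C_0$, and consecutive points have spacing $\asymp1/\nu$. Write $\nu_a=\nu(\tau_a)$ and $d_a=d(\tau_a)$. Call a configuration *$\eta$-close* if $|t_a-\tau_a|\le\eta/\nu_a$ for all $a$.

For small $\eta$, such a configuration is strictly ordered and satisfies
$$\|Y-\mathsf Y(\ell+\cdot)+\bar{\mathsf Y}(\ell-\cdot)\|_*\le C(L^{-\epsilon}+\eta).\tag{14}$$
To see this, first take $\eta=0$. In the left region, $Y=\mathsf Y(\ell+\cdot)+O(L^{-\epsilon})$, and the barred term is negligible by Proposition 5(2). In the middle region both edge terms are negligible. There $Y=\operatorname{saw}(B)$ except for a bounded error on a set of measure $O(L^{-1/2})$, so (F2) applies. Finally, moving the points changes $N$ by $O(\eta)$ in $\|\cdot\|_*$.

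By (F1),
$$Z=B+\mathsf R(\ell+\cdot)-\bar{\mathsf R}(\ell-\cdot)+O(L^{-\epsilon}+\eta)\quad\text{in }C^2(\mathbb R).\tag{15}$$
Thus $\tau$ solves (8) up to $O(L^{-\epsilon})$. Moreover, $Z'=\nu+O(1)$ and $|Z''|\le C\nu$ on $|t|\le\ell+C_0$.

### 4.2 A strict supersolution

Use the variables and equations
$$x_a=\sigma_a(t_a-\tau_a),\qquad \Phi_a=\sigma_a\big(Z_{\sigma_a}(t_a)-j+\tfrac12\big).$$
Their Jacobian is
$$\mathcal J_{ab}(x)=Z'_{\sigma_a}(t_a)\delta_{ab}-k_{ab}(t_a-t_b).$$
All its off-diagonal entries are negative.

**Lemma 6.** For fixed $\delta\in(0,1)$ and large $L$, there is a vector $u$ with $0<u_a\le1/\nu_a$ and $(\mathcal J(0)u)_a\ge cL^{-\delta}$ for all $a$.

**Proof.** Let $\varphi(t)=1-c_0e^{-\delta\ell}\cosh\delta t$, with $c_0>0$ so small that $\varphi\ge\frac12$ on $|t|\le\ell+C_0$. Put $h=\varphi/\nu$ and $h_a=h(\tau_a)$.

Write $\sum_bk_{ab}h_b$ as an integral over $|t|\le\ell+C_0$ against $dN=(\nu+O(1))\,dt+dY$. On this interval $Y$ is bounded, and $|h|+|h'|\le Ce^{-\rho d}$. Integrate the $dY$ term by parts. Since $|\tau_a-t|\ge d_a-d(t)$ and $\rho>1$,
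$$\sum_bk_{ab}(\tau_a-\tau_b)h_b=(\Pi*\varphi)(\tau_a)+O(e^{-d_a}).$$
The same error covers the extension of the integral to $\mathbb R$. As $\int\Pi(t)\cosh\delta t\,dt>1$, we get
$$(\mathcal J(0)h)_a=(\varphi-\Pi*\varphi)(\tau_a)+O(e^{-d_a})\ge ce^{-\delta d_a}-Ce^{-d_a}.$$
This is at least $c'L^{-\delta}$ for $j_0<j\le M_\sigma-j_0$, where $j_0$ is independent of $L$.

It remains to repair the extreme indices. For left indices, $h_j^\sigma\asymp1/j$. Choose $c_1>0$ so that $c_1w_a<h_a$ for $j\le j_0$. Since $jw_j^\sigma\to\infty$, there is a fixed $j_1$ with $c_1w_a\ge2h_a$ for $j_1\le j\le j_*$.

Set $u_a=\min(h_a,c_1w_a)$ at left indices, use the mirror construction at right indices, and set $u_a=h_a$ elsewhere.

If $u_a=h_a$, then $j_0<j\le M_\sigma-j_0$, and $u\le h$ gives $(\mathcal J(0)u)_a\ge(\mathcal J(0)h)_a$.

Otherwise, by symmetry, we may assume $a$ is a left index with $j<j_1$. Then $Z'(\tau_a)=\mathsf Z'(\theta_a)+o(1)$ by (15). The indices that are not left contribute $O(e^{-\ell/2})$ to $\sum_bk_{ab}u_b$. Hence (10) gives
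$$(\mathcal J(0)u)_a\ge\sum_{b\ \mathrm{left}}k_{ab}(\theta_a-\theta_b)(c_1w_b-u_b)-o(1).$$
Every term is nonnegative, and the term $b=(+,j_1)$ is bounded below by a positive constant. ∎

### 4.3 The exact solution

Take $\delta=\epsilon/4$ and $\eta=L^{-\epsilon/2}$, and consider the box $|x_a|\le\eta u_a$. Its configurations are $\eta$-close.

Within the box, $Z'(t_a)$ changes by $O(\eta)$ and each $k_{ab}$ changes by a factor $1+O(\eta)$. Both $u_a$ and $\sum_bk_{ab}u_b$ are bounded. Therefore
$$(\mathcal J(x)u)_a\ge cL^{-\epsilon/4}\quad\text{throughout the box}.\tag{16}$$
On the face $x_a=\eta u_a$, the signs of the off-diagonal entries give
$$\Phi_a(x)\ge\Phi_a(0)+\eta\int_0^1(\mathcal J(rx)u)_a\,dr\ge-CL^{-\epsilon}+cL^{-3\epsilon/4}>0.$$
Likewise $\Phi_a<0$ on the opposite face. The Poincaré–Miranda theorem gives a zero of $\Phi$.

Let $\bar{\mathcal J}$ be any average of Jacobians over the box. A nonzero real vector $v$ can be scaled so that $v\le u$ and $v_a=u_a$ for some $a$. Then $(\bar{\mathcal J}v)_a>0$ by (16). So $\bar{\mathcal J}$ is invertible. The zero is therefore nondegenerate and unique in the box.

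Uniqueness gives the symmetries in Proposition 4. It also gives continuity in $n$, because the constants can be chosen uniformly and then $\tau$ and $u$ are continuous in $n$. The estimates for the roots follow from $\eta$-closeness.

## 5. The eigenvalues

From now on $\epsilon$ may decrease from line to line. For $t\le0$ we have $\mathsf Y=O(1+|t|)$. So (14) and Proposition 5(2) show that for every $c\in(0,1)$ there is $\epsilon>0$ with
$$\Big|\int_IY\Big|\le CL^{-\epsilon}e^{c|t|}\qquad(I\subset[t,t+1],\ t\in\mathbb R).\tag{17}$$
Consequently $\int hY=O(L^{-\epsilon})$ for any fixed $h$ such that $h$ and $h'$ decay exponentially.

### Quasi-shift

The function $h=\log\frac{\cosh t+\sin\gamma}{\cosh t-\sin\gamma}$ has integral $2\pi\gamma$. Hence
$$\log\mathfrak b=-\int h\,d(N_+-N_-)=4\pi\gamma\beta+O(L^{-\epsilon})=\frac{4\pi s}n+O(L^{-\epsilon}).$$

### Energy

The following computation is a real-variable relative of the dilogarithm trick [17]. Put
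$$X=N-y+\tfrac p2,\qquad W=N-Z=(1-K)X=(1-K)Y,\qquad T=\tanh\rho t.$$
Let $\langle\cdot,\cdot\rangle$ be the scalar product on $\mathbb R^2$. From $f=(1-K)z$ and $z''=-\rho Tz'$,
$$\mathcal E:=-4\pi\sum_af'(t_a)+8\pi\int f'y'=4\pi\int\langle f'',X\rangle=-4\pi\rho\int T\langle z',W\rangle.$$
Since $Lz'=Z'-(KX)'-z_\partial'$,
$$\frac{L\mathcal E}{4\pi\rho}=-\int T\langle Z',W\rangle+\int T\langle(KX)',(1-K)X\rangle+\int T\langle z_\partial',W\rangle.\tag{18}$$
The third integral is $O(L^{-\epsilon})$ by (17).

*The first term.* At a root, $W_\sigma$ jumps from $-\frac12$ to $\frac12$. So $|W|^2$ is continuous, with derivative $-2\langle Z',W\rangle$. By (7),
$$X(-\infty)=\tfrac p2,\qquad X_\sigma(\infty)=-\tfrac{\bar p}2-\tfrac\sigma2\mathfrak m_L(s),\qquad W(-\infty)=gp,\qquad W(\infty)=-g\bar p.$$
By (15) and Proposition 5, $W$ is uniformly bounded, and it equals $\operatorname{saw}(Z)$ on $|t|\le\ell/2$. Integration by parts and (F2) give
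$$-\int T\langle Z',W\rangle=g^2(p^2+\bar p^2)-\frac12\int T'|W|^2=g^2(p^2+\bar p^2)-\frac16+O(L^{-\epsilon}).\tag{19}$$

*The second term.* Write $K(t)$ for the even, symmetric matrix kernel of $K$. For a weight $V$ define
$$\mathcal Q_V(X)=\frac12\iint\big(V(t)-V(t')\big)\langle X(t),K'(t-t')X(t')\rangle\,dt\,dt'+\frac12\int V'|KX|^2.$$
If $V$ is smooth and compactly supported, the oddness of $K'$ gives
$$\int V\langle(KX)',(1-K)X\rangle=\mathcal Q_V(X).$$
For a constant vector $v$ and a smooth step $V$ of height 1, direct integration gives $\mathcal Q_V(v)=-\frac12\langle Kv,(1-K)v\rangle$.

Cut $T$ off smoothly near $\pm r$, and let $r\to\infty$ at fixed $L$. The removed part consists, in the limit, of two steps of height 1, located where $X$ takes its limiting values. So the second term in (18) equals
$$\mathcal Q_T(X)+\tfrac12g(1-2g)(p^2+\bar p^2).\tag{20}$$

Since $\rho>1$, the kernel of the quadratic form $\mathcal Q_T$ and its derivatives are $O(e^{-|t|-|t'|})$. Also $X=Y-\sigma x$, with $x(t)=\beta(t+\ell)+\alpha_p=O(\ell+|t|)$. Hence (17) gives $\mathcal Q_T(X)=\mathcal Q_T(\sigma x)+O(L^{-\epsilon})$.

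To evaluate this, write $T(t)-T(t')=\int_{t'}^tT'(r)\,dr$ and use
$$\int_{r-v}^rx(t')\,x(t'+v)\,dt'=v\,x(r)^2-\frac{\beta^2v^3}6.$$
We obtain
$$\mathcal Q_T(\sigma x)=\int T'(r)\Big[x(r)^2+\int\Pi'(v)\Big(v\,x(r)^2-\frac{\beta^2v^3}6\Big)dv\Big]dr=\beta^2\int v^2\,\Pi(v)\,dv=\frac{2s^2}n.$$
Adding (19) and (20) gives (9). This completes the proof of Proposition 4. ∎

## 6. Proofs of the theorems

We use the Gaudin–Korepin norm formula ([18], [7, §2]; for open chains, [19, §4.3]) in the following form. The pairing of a Bethe vector with its dual is the Jacobian determinant of the logarithmic Bethe equations times an explicit product. Up to a nonzero constant, this product consists of powers of
$$\zeta_j,\qquad 1+q^{\pm2}\zeta_j^2,\qquad \zeta_j-q^{\pm2}\zeta_l,\qquad \zeta_j-\zeta_l\ \ (j\ne l).$$
For open chains it also contains $1-\zeta_j\zeta_l$, $1-q^{\pm2}\zeta_j\zeta_l$, and boundary factors that are nonzero near the quantum-group-invariant limit.

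None of these factors vanishes for distinct nonzero real roots, taken with $|\zeta_j|<1$ in the open case. A nondegenerate solution of this kind therefore gives an eigenvalue. Passing to the invariant boundary limit is harmless: nondegenerate solutions persist under perturbation, and joint spectra are closed under limits.

**Proof of Theorem 1.** Take $z_\partial=0$, so that $Z=Lf-gp+KN$. With $Q(\zeta)=\prod_a(1-\zeta/\zeta_a)$ we have
$$\pi(KN)_\sigma(t)=-\arg Q(\sigma q^2e^t).$$
So (8) implies (2). Conditions (7) hold because $2y(\infty)=L$ and $p+\bar p=S$. The energy in (3) is $-4\pi\sum_af'(t_a)$. Proposition 4 and the norm formula give the theorem. ∎

**Proof of Theorem 2.** Put
$$f_\partial(t)=\tfrac1\pi\big[\arg(1-q^2e^{2t})+\arg(1-q^2e^t)+\arg(1+q^2e^t)\big].$$
Then $f_\partial(-\infty)=0$, $f_\partial(\infty)=3g-2$, and $f_\partial'$ is even.

Solve $(1-K)z_\partial=f_\partial$ by taking the Fourier transform of the derivative. The last symbol in (5) has no zeros in a strip around $\mathbb R$. So $z_\partial$ satisfies the assumptions of §2, and $z_\partial(\infty)=(1-n)/2$.

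Apply Proposition 4 with $2L$ in place of $L$ and $M_\pm=L-S+1\mp m$. These numbers are odd and satisfy (7). By reflection symmetry, the roots are $\pm1$ together with $L-S$ pairs $\zeta_j^{\pm1}$, $|\zeta_j|<1$.

Let $Q(\zeta)=\prod_j(1-\zeta/\zeta_j)(1-\zeta\zeta_j)$. The last two terms of $f_\partial$ cancel the contribution of the roots $\pm1$. Exponentiating (8) therefore gives
$$\Big(\frac{1+q^2\zeta_j^2}{1+q^{-2}\zeta_j^2}\Big)^{2L}\frac{1-q^2\zeta_j^2}{1-q^{-2}\zeta_j^2}=-q^{4S+2}\,\frac{Q(q^2\zeta_j)}{Q(q^{-2}\zeta_j)}.$$
This is (4). Its Jacobian is the restriction of the full Jacobian to reflection-symmetric configurations, so it is nonsingular.

The energy is $\frac12\big[-4\pi\sum_af'(t_a)+8\pi f'(0)\big]$. Formula (9) gives the theorem, with
$$e_\partial=4\pi f'(0)-4\pi\int f'z_\partial'.\qquad∎$$

The Corollary follows because $m$ advances in steps of 2 and $\mathfrak m_L'\asymp\log L$ on $[-s_0,s_0]$.

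**Proof of Theorem 3.** Take $\mathtt k=0$, $S=2S_z$ and $m=s=0$ in Theorem 1. The roots come in pairs $\pm\zeta_j$. In the variables $\xi_j=\zeta_j^2$, (2) becomes the XXZ Bethe system on $L$ sites with parameter $q^2=e^{i\pi g}$, and the XXZ energy is $E/4$ [7, §§2–3].

The XXZ Jacobian is the restriction of ours to $\sigma$-symmetric configurations, so it is nonsingular. The factors in the XXZ norm formula, namely $\xi_j$, $1+q^{\pm2}\xi_j$, $\xi_j-q^{\pm4}\xi_l$ and $\xi_j-\xi_l$, are nonzero. Hence $E/4$ is an eigenvalue.

We identify it by the continuity argument of Yang and Yang [20]. Take a compact interval of $g$ containing the given value and $\frac12$. For large $L$, $E/4$ is continuous on this interval.

At $g=\frac12$ we have $k_+=k_-$, and (8) reads $Lf(t_j)=j-\frac12+\frac{S_z}2$. With $M=L/2-S_z$, this gives
$$\frac E4=-2\sum_{j=1}^M\cos\Big(\frac{2\pi}L\Big(j-\frac{M+1}2\Big)\Big),$$
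which is the free-fermion ground-state energy.

By Perron–Frobenius, the lowest eigenvalue in the sector is simple for every $g$. The set where it equals $E/4$ is therefore open, closed and nonempty, so it is the whole interval. The energy formula of Theorem 1, with $p=\bar p=S_z$, completes the proof. ∎
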